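# Inscribed zonotopes, ordinary lines, and the classification of large inscribable arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manecke and Sanyal conjectured that every hyperplane arrangement of rank at least 3 with an inscribed zonotope is combinatorially a restriction of a reflection arrangement. We prove that there are at most finitely many irreducible counterexamples, counted over all ranks together. More generally, we classify, up to finitely many exceptions, the arrangements in which two hyperplanes are perpendicular whenever no third one contains their intersection. This determines all large inscribable and all large virtually inscribable arrangements. We also show that Grünbaum's two infinite families are inscribable and that virtual inscribability does not imply simpliciality.

## 1. Introduction

A polytope is **inscribed** if some sphere passes through all its vertices. Following Manecke and Sanyal [MS], an arrangement of linear hyperplanes in a Euclidean space $V$ is **inscribable** if its fan is the normal fan of an inscribed polytope. It is **strongly inscribable** if this polytope can be taken to be a zonotope. They proved that inscribable arrangements are simplicial and that restrictions of reflection arrangements are strongly inscribable. Their main conjecture, raised as a question by Winter [Wi], is the converse of the second statement.

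**Conjecture 1.1** ([MS, Conjecture 1.7]). *Up to combinatorial isomorphism, the only strongly inscribable arrangements of rank $d\ge3$ are restrictions of reflection arrangements.*

The evidence in [MS] comes from the known simplicial arrangements. Even the finiteness of the number of irreducible types in a fixed rank [MS, Theorem 1.6] was obtained only on the assumption that the Grünbaum–Cuntz catalog of simplicial rank-3 arrangements is complete. Silva [Si] has recently shown that it is not.

All our arrangements are essential. We call an arrangement **classical** if it is linearly isomorphic to the reflection arrangement $A_d$ or to
$$\mathcal D_{d,s}=\{(e_i\pm e_j)^\perp: 1\le i<j\le d\}\cup\{e_1^\perp,\dots,e_s^\perp\},\qquad 0\le s\le d.$$
These are the restrictions of the reflection arrangements of types $A$, $B$ and $D$.

**Theorem 1.2.** *There is an absolute constant $N$ such that every irreducible strongly inscribable arrangement of rank $d\ge3$ with more than $N$ hyperplanes is classical. Hence Conjecture 1.1 has at most finitely many irreducible counterexamples up to combinatorial isomorphism.*

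For $d=3$ this says that an inscribed zonotope is a prism or has a bounded number of generators. The theorem falls short of the full conjecture: our $N$ is far beyond the reach of enumeration, and we do not exclude small counterexamples.

Almost all of the proof uses a single consequence of inscribability, namely that an inscribed parallelogram is a rectangle. We call an arrangement **rectangular** if two of its hyperplanes are perpendicular whenever no third one contains their intersection. Besides the classical arrangements, two families have rectangular realizations. We take both to be closed under linear isomorphism.

- The **regular** arrangements are Grünbaum's two infinite families in rank 3. They are formed by the $m$ sides and $m$ mirrors of a regular $m$-gon, to which the line at infinity may be added if $m$ is even.
- An **orthocentric** arrangement consists of the hyperplanes $(p-q)^\perp$, where $p\ne q$ range over $d+2$ points that affinely span $\mathbb R^d$ and in which any two disjoint pairs span perpendicular segments. The vertices and the centroid of a regular simplex give an example.

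**Theorem 1.3.** *There is an absolute constant $N$ such that every irreducible rectangular arrangement of rank $d\ge3$ with more than $N$ hyperplanes is classical, regular, or orthocentric.*

This settles all four inscribability problems of [MS] for large arrangements. The two virtual notions are recalled in Section 2.

**Theorem 1.4.** *Let $\mathcal A$ be an irreducible arrangement of rank $d\ge3$ with more than $N$ hyperplanes. Then $\mathcal A$ is linearly isomorphic to an arrangement that is*

1. *strongly inscribable if and only if $\mathcal A$ is classical;*
2. *inscribable if and only if $\mathcal A$ is classical or regular;*
3. *strongly virtually inscribable if and only if $\mathcal A$ is classical or orthocentric;*
4. *virtually inscribable if and only if $\mathcal A$ is classical, regular, or orthocentric.*

In fact, every regular arrangement has an inscribable realization, as conjectured in [MS, Remark 6.5]. Orthocentric arrangements of rank $d\ge3$ are not simplicial, so they answer [MS, Question 5.3] affirmatively.

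Rectangularity has appeared before as one of several hypotheses. Together with a restriction on the angles, it defines the star-closed line systems of Cameron, Goethals, Seidel and Shult [CGSS]. It is also one of the axioms of Euclidean $\vee$-systems, whose rank-3 arrangements were determined within the known catalog in [BPV].

Our starting point is that a rectangular arrangement of $n$ planes in $\mathbb R^3$ has at most $3n-3$ double lines. This brings in the structure theorem of Green and Tao [GT]. Panov and Tahar [PT] used that theorem to show that, for each $K$, only finitely many sporadic simplicial line arrangements have at most $Kn$ double points. For simplicial arrangements of rank 3, finiteness therefore follows from our bound and their result. We work with [GT] directly because rectangular arrangements need not be simplicial. In higher rank we also use the growth rate theorem for matroids [GKW].

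The paper is organized as follows. Section 2 collects basic properties of rectangular arrangements. Section 3 treats rank 3. Section 4 bounds the number of hyperplanes in each rank $d\ge4$, and Section 5 completes the proof of Theorem 1.3 by treating large ranks. In Section 6 we decide which of the three families can be inscribed. Section 7 contains two closing remarks.

## 2. Rectangular arrangements

### 2.1. Criteria for inscribability

Let $\mathcal A=\{z_1^\perp,\dots,z_n^\perp\}$. For a flat $L$ of codimension 2, label and orient the normals of the hyperplanes containing $L$ so that $z_1,\dots,z_k,-z_1,\dots,-z_k$ are in cyclic order. Let $R_L$ be the skew-symmetric matrix with entries $\langle z_i,z_j\rangle$ for $i<j$. For $\lambda\in\mathbb R^n$, let $\lambda_L$ be the vector of the corresponding entries.

By [MS, Theorem 4.12], $\mathcal A$ is strongly inscribable if and only if some $\lambda>0$ satisfies $R_L\lambda_L=0$ for all $L$. It is **strongly virtually inscribable** if these equations have a solution without zero entries. It is **virtually inscribable** if every $R_L$ is singular [MS, Corollary 4.14]. The last property follows from each of the other three.

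For $k=2$, the matrix $R_L$ is singular exactly when $z_1\perp z_2$. So all four properties imply that $\mathcal A$ is rectangular. For $k=3$ and nonzero $\lambda_i$, the condition $R_L\lambda_L=0$ reads
$$\lambda_1\lambda_2\langle z_1,z_2\rangle=-\lambda_1\lambda_3\langle z_1,z_3\rangle=\lambda_2\lambda_3\langle z_2,z_3\rangle. \tag{1}$$

### 2.2. Flats and contractions

It is convenient to replace $\mathcal A$ by its set $\Phi$ of **normals**, regarded as points of the projective space of $V$. We represent a normal by any of its nonzero multiples. The set $\Phi$ is **irreducible** if there is no nontrivial decomposition $V=V_1\oplus V_2$ with $\Phi\subset V_1\cup V_2$.

Let $U$ be a subspace spanned by normals. From now on, a **flat** is a set $\Phi\cap U$, and a **line** is a flat of rank 2. A line is **ordinary** if it has exactly two points. The **contraction** $\Phi/U$ consists of the nonzero orthogonal projections of normals to $U^\perp$. Flats and contractions correspond to localizations and restrictions of $\mathcal A$. Rectangularity becomes:

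**(R)** *If $\alpha,\beta\in\Phi$ are distinct and not orthogonal, then $\alpha+t\beta\in\Phi$ for some $t\ne0$.*

We call $\alpha+t\beta$ a **third normal** of the pair. By (R), any decomposition $\Phi\subset V_1\cup V_2$ as above is orthogonal. Hence a rectangular set is irreducible if and only if its non-orthogonality graph is connected.

**Lemma 2.1.** *Let $\Phi$ be rectangular and irreducible, and let $U\subsetneq V$ be a subspace. Then $\Phi\setminus U$ spans $V$.*

*Proof.* Let $U'\neq0$ be the span of $\Phi\setminus U$. Suppose that $\gamma\in\Phi\cap U$ is not orthogonal to some $\beta\in\Phi\setminus U$. A third normal of this pair lies outside $U$, so $\gamma\in U'$. Thus $\Phi\subset U'\cup U'^\perp$, and $U'=V$. ∎

In particular, if $F$ is an irreducible proper flat, then some normal $\beta\notin F$ is not orthogonal to $F$. For every such $\beta$, the flat spanned by $F$ and $\beta$ is again irreducible.

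**Lemma 2.2.** *Flats and contractions of a rectangular set $\Phi$ are rectangular. If $\Phi$ is irreducible, then so are its contractions.*

*Proof.* The claim for flats is clear, and it suffices to contract a single normal $\alpha$. An ordinary line of $\Phi/\alpha$ comes from a rank-3 flat that is the union of two lines $L_1,L_2$ through $\alpha$. By (R), every point of $L_1\setminus\alpha$ is orthogonal to every point of $L_2\setminus\alpha$.

If $L_1$ has at least three points, then any $\gamma\in L_2\setminus\alpha$ is orthogonal to all of $L_1$. So $\gamma$ is its own projection and is orthogonal to the projection of $L_1$. The same holds with $L_1$ and $L_2$ exchanged. If both lines are ordinary, the flat consists of three pairwise orthogonal normals. In each case the two points of $\Phi/\alpha$ are orthogonal.

Finally, if $\Phi/\alpha$ is reducible, then $\Phi$ is covered by two proper subspaces. For irreducible $\Phi$ this contradicts Lemma 2.1. ∎

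### 2.3. Orthocentric systems

A finite set $\mathcal P\subset V$ of at least four points is an **orthocentric system** if $p-q\perp r-s$ for all distinct $p,q,r,s\in\mathcal P$. Then
$$a_p=\langle p-q,\,p-r\rangle$$
does not depend on the choice of distinct $q,r\ne p$, and $|p-q|^2=a_p+a_q$. The following facts are classical; see [EHM].

**Lemma 2.3.** *If $\mathcal P$ affinely spans $V\cong\mathbb R^d$, then $|\mathcal P|\le d+2$. If equality holds, then $c_p=1/a_p$ defines the affine dependency of $\mathcal P$, and exactly one $c_p$ is negative.*

*Proof.* For $\sum y_p=0$ we have $|\sum y_p\,p|^2=\sum a_py_p^2$. At most one $a_p$ is nonpositive. An affine dependency that vanishes at this point is zero, so the dependencies form a space of dimension at most 1.

Let $c\ne0$ be a dependency. By polarization, $\sum a_pc_py_p=0$ whenever $\sum y_p=0$. Hence $a_pc_p$ is constant. The constant is nonzero because $c$ has at least two nonzero entries, and we scale it to $1$. Since $\sum c_p=0$, some $c_p$ is negative. ∎

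## 3. Rank 3

In this section $\langle\cdot,\cdot\rangle$ may be any nondegenerate symmetric bilinear form on $\mathbb R^3$. Let $\Phi\subset\mathbb{RP}^2$ be a non-collinear set of $n$ points, and let $t_k$ count the lines with exactly $k$ points of $\Phi$.

**Proposition 3.1.** *If $\Phi$ satisfies* (R), *then $t_2\le3n-3$.*

*Proof.* If $\{\alpha,\beta\}$ is an ordinary line, then $\beta$ lies on the polar line $\alpha^\perp$. So $\alpha$ lies on at most $|\Phi\cap\alpha^\perp|$ ordinary lines. Distinct points have distinct polar lines, and summing over $\alpha$ gives
$$2t_2\le3n+\sum_{k\ge4}(k-3)t_k .$$
By Melchior's inequality [Me], the last sum is at most $t_2-3$. ∎

For $j,k\in\mathbb Z/m$, put
$$P_j=\left(\cos\tfrac{2\pi j}m,\ \sin\tfrac{2\pi j}m,\ 1\right),\qquad D_k=\left(-\sin\tfrac{\pi k}m,\ \cos\tfrac{\pi k}m,\ 0\right),\qquad o=(0,0,1).$$
Let $X_{2m}$ be the set of all points $P_j$ and $D_k$. The chord $P_iP_j$ passes through $D_{i+j}$, and the tangent to the unit circle at $P_j$ passes through $D_{2j}$. The regular arrangements are those with normals $X_{2m}$, or $X_{2m}\cup\{o\}$ for even $m$.

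**Theorem 3.2** ([GT, Theorem 1.5], with $K=3$). *There is a constant $C$ with the following property. Every sufficiently large set of $n$ points in $\mathbb{RP}^2$ with at most $3n$ ordinary lines is obtained, after a projective transformation, by adding and deleting at most $C$ points from one of the following:*

1. *a collinear set;*
2. *a coset $H\oplus g$ with $3g\in H$, where $H$ is a finite subgroup of the nonsingular real points of an irreducible cubic;*
3. *a set $X_{2m}$.*

**Theorem 3.3.** *There is a constant $N_0\ge50$ such that the following holds. Let $\Phi\subset\mathbb{RP}^2$ be irreducible with more than $N_0$ points, and suppose that it satisfies* (R). *Then, in suitable coordinates, $\Phi=X_{2m}$, or $\Phi=X_{2m}\cup\{o\}$ with $m$ even. In these coordinates the form is a multiple of $\operatorname{diag}(1,1,t)$ with $t\ne0$.*

*Proof.* By Proposition 3.1, Theorem 3.2 applies. Call the added points **extra**. The words "almost all" allow a number of exceptions bounded by an absolute constant.

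*Case 1.* Let $\ell$ be the line and $x\in\Phi\setminus\ell$. Almost all lines joining $x$ to $\Phi\cap\ell$ are ordinary, so $\ell=x^\perp$. This determines $x$. Hence only one point lies off $\ell$, and $\Phi$ is reducible.

*Case 2.* The tangent at a point $P$ of the coset meets the cubic again only in $\tau(P)=\ominus2P$, which also lies in the coset. The map $\tau$ is at most four-to-one and has at most nine fixed points. An extra point lies on at most six tangents. So $\{P,\tau(P)\}$ is an ordinary line for almost all $P$, and then
$$\langle P,\tau(P)\rangle=0. \tag{2}$$
We show that (2) has at most 15 solutions, which is a contradiction.

Suppose that the cubic is smooth. The left side of (2) is a section of $\mathcal O(1)\otimes\tau^*\mathcal O(1)$, a line bundle of degree $3+12$. If this section vanished identically, the nine complex flexes would lie on the conic $\langle x,x\rangle=0$. Bézout's theorem rules this out.

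Suppose that the cubic is singular. It has large finite subgroups, so it is nodal over $\mathbb C$. In suitable complex coordinates it is parametrized by $P(z)=(z,z^2,1-z^3)$. Three points are collinear when their parameters have product 1, so $\tau(P(z))=(z^4,z^2,z^6-1)$. Let $(q_{ij})$ be the matrix of the form. The left side of (2) is a polynomial of degree at most 9 in which $z$, $z^8$ and $z^9$ have coefficients $-q_{13}$, $q_{23}$ and $-q_{33}$. It is nonzero because the form is nondegenerate.

*Case 3.* An extra point lies on at most two tangents to the circle. So $\{P_j,D_{2j}\}$ is ordinary for almost all $j$. Put $P(\phi)=(\cos\phi,\sin\phi,1)$. The trigonometric polynomial $\langle P(\phi),P'(\phi)\rangle$ has degree at most 2 and many zeros, so it vanishes. Thus $\langle P(\phi),P(\phi)\rangle$ is constant, and the form is a multiple of $\operatorname{diag}(1,1,t)$. After rescaling,
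$$\langle P_j,D_k\rangle=\sin\tfrac{\pi(2j-k)}m,\qquad\langle P_i,P_j\rangle=\cos\tfrac{2\pi(i-j)}m+t. \tag{3}$$

No point of $X_{2m}$ has been deleted. If $P_i\notin\Phi$, then almost all pairs $\{P_j,D_{i+j}\}$ are ordinary lines. If $D_k\notin\Phi$, then almost all pairs $\{P_j,P_{k-j}\}$ are. By (3), these pairs are orthogonal for at most four values of $j$, which contradicts (R).

Now let $x$ be an extra point. Suppose first that $x$ lies on the line at infinity. Each line $xP_j$ then contains no other point of $X_{2m}$, so almost all these lines are ordinary. But $x^\perp$ contains at most two of the $P_j$, a contradiction.

Suppose next that $x\ne o$ is an affine point. It is orthogonal to at most one $D_k$. By (R), almost all of the $m$ lines $xD_k$ contain a point $P_j$, and hence also $P_{k-j}$. At most two of these lines are tangents. The others contain pairwise disjoint pairs from the $m$ points $P_j$, so there are at most $m/2$ of them. This is again a contradiction.

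Therefore $x=o$. If $m$ were odd, $\{o,P_0\}$ would be an ordinary line, whereas $\langle o,P_0\rangle=t\ne0$. ∎

In the sets of Theorem 3.3, the line at infinity is the only line with more than four points.

## 4. Bounds in a fixed rank

From here on the inner product is positive definite. We first show that large regular arrangements cannot occur inside an irreducible arrangement of higher rank.

**Lemma 4.1.** *In an irreducible rectangular set $\Phi$ of rank at least 4, every line has at most $N_0$ points.*

*Proof.* Suppose that a line $L$ has $m>N_0$ points. Choose $\beta\notin L$ not orthogonal to $L$. Let $\Pi$ be the irreducible rank-3 flat spanned by $L$ and $\beta$, and extend it to an irreducible flat $\Psi$ of rank 4.

By Theorem 3.3, $\Pi$ is regular, $L=\{D_0,\dots,D_{m-1}\}$, and $\beta$ is one of the $P_j$. The points of $L$ are $m$ equally spaced directions in a Euclidean plane. Every line of $\Pi$ through $\beta$ contains a point of $L$. Hence $\Pi/\beta$ consists exactly of the projections of the $m$ points of $L$.

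Now $\Pi/\beta$ is a line of $\Psi/\beta$, which is irreducible and rectangular by Lemma 2.2. By Theorem 3.3, these projections are also equally spaced.

A linear map between Euclidean planes that takes $m\ge3$ equally spaced directions to equally spaced directions is a similarity. Indeed, it preserves their cyclic order up to reversal, so after composition with an isometry it fixes three directions. However, projection along $\beta$ preserves the length of the vectors in $\operatorname{span}L\cap\beta^\perp$ and shortens all other vectors of $\operatorname{span}L$. It is therefore not a similarity. ∎

**Proposition 4.2.** *An irreducible rectangular set $\Phi$ of rank $d\ge4$ has at most $4N_0^{d-2}$ points.*

*Proof.* Fix $\beta\in\Phi$. By Lemma 4.1,
$$|\Phi|\le1+(N_0-1)\,|\Phi/\beta|.$$
By Lemma 2.2 and induction, it suffices to treat $d=4$.

A reducible rank-3 flat is a line together with a point. An irreducible one has at most $N_0$ points or is regular. In each case it has at most $2N_0+1$ points. Thus the lines of $\Phi/\beta$ have at most $2N_0$ points, and Theorem 3.3 gives $|\Phi/\beta|\le4N_0+1$. Hence $|\Phi|\le4N_0^2$. ∎

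We use the growth rate theorem [GKW] in the following form. Suppose that a minor-closed class of matroids omits some simple rank-2 matroid. Then either it contains all $\mathrm{GF}(q)$-representable matroids for some $q$, or there is a constant $c$ such that its simple members of rank $r$ have at most $cr^2$ elements.

**Corollary 4.3.** *There is an absolute constant $c$ such that $|\Phi\cap U|\le c(\dim U)^2$ for every irreducible rectangular set $\Phi$ of rank at least 4 and every subspace $U$.*

*Proof.* Every rank-2 minor of $\Phi$ is contained in a rank-2 contraction. This is in turn a contraction of a rank-4 contraction, so it has at most $4N_0^2$ points. Consider the real-representable matroids that have no simple rank-2 minor with more than $4N_0^2$ points. This class is minor-closed, and it contains no finite projective plane by the Sylvester–Gallai theorem. The growth rate theorem gives the claim. ∎

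## 5. Large rank

Throughout this section $\Phi$ is irreducible and rectangular of rank $d\ge4$. We find a large flat of type $A$ and use it to assign coordinates to all normals. We then show that each normal has at most two nonzero coordinates, which determines $\Phi$.

### 5.1. Coordinates

**Lemma 5.1.** *Let $\eta_1,\dots,\eta_r$ be pairwise orthogonal normals. Let $\gamma$ be a normal outside their span that is orthogonal to none of them. Then for every $T\subseteq\{1,\dots,r\}$ there is a normal $\gamma+\sum_{i\in T}t_i\eta_i$ with all $t_i\ne0$.*

*Consequently, there is an absolute constant $r_0$ such that no normal is non-orthogonal to $r_0$ pairwise orthogonal normals.*

*Proof.* Adding a multiple of $\eta_i$ does not change the inner products with the other $\eta_j$. So the first claim follows by repeated use of (R).

Choose $r_0$ with $2^{r_0-1}>cr_0^2$. If $\gamma$ is non-orthogonal to $\eta_1,\dots,\eta_{r_0}$, then it is not in the span of the first $r_0-1$ of them. We obtain $2^{r_0-1}$ normals in a subspace of dimension $r_0$, contrary to Corollary 4.3. ∎

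Fix an integer $k>10r_0$ with $\binom{k-2r_0}3>ck^2$.

**Lemma 5.2.** *There is an absolute constant $d_0$ such that for $d\ge d_0$ the following holds. There are linearly independent vectors $e_1,\dots,e_k\in V$ and numbers $b$ and $a_1,\dots,a_k>0$ such that $\langle e_i,e_j\rangle=b+a_i\delta_{ij}$ and $F=\{e_i-e_j: i\ne j\}$ is a flat of $\Phi$.*

*Proof.* Fix $\alpha\in\Phi$. By Lemma 2.1 with $U=\alpha^\perp$, there is a basis $\alpha,\gamma_1,\dots,\gamma_{d-1}$ of normals with no $\gamma_j$ orthogonal to $\alpha$. Say that a normal *involves* $j$ if its coefficient of $\gamma_j$ is nonzero.

Choose a random $(k+1)$-subset $J\subset\{1,\dots,d-1\}$. Consider the normals that involve at least three indices, all of them in $J$. Their expected number is at most $cd^2(k+1)^3/(d-1)^3$, which is less than 1 for large $d$. Fix a $J$ for which there are none, and assume $1\in J$.

Put $\beta_1=\gamma_1$. For the other $j\in J$, the line through $\alpha$ and $\gamma_j$ is spanned by its points different from $\alpha$, by (R). Since $\beta_1\not\perp\alpha$, one of these points $\beta_j$ is not orthogonal to $\beta_1$. The $\beta_j$ are linearly independent, and every normal in their span is a combination of at most two of them.

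By (R), we can rescale so that $\beta_1-\beta_j\in\Phi$ for all $j\ne1$. For distinct $1,j,l\in J$, a third normal of $\beta_l$ and $\beta_1-\beta_j$ would involve three indices. So these two are orthogonal. It follows that all $\langle\beta_i,\beta_j\rangle$ with $i\ne j$ equal one number $b\ne0$.

Thus each pair $\beta_i,\beta_j$ has a third normal $\beta_i-t\beta_j$. Any such normal is orthogonal to the remaining $\beta_l$, which forces $t=1$. So the normals in the span are exactly the $\beta_i$ and the $\beta_i-\beta_j$.

Put $a_i=|\beta_i|^2-b$. Since $a_i+a_j=|\beta_i-\beta_j|^2>0$, at most one $a_i$ is nonpositive. Discard one index so that the others are positive, and rename the remaining $\beta_i$ as $e_1,\dots,e_k$. ∎

Assume $d\ge d_0$, and let $\gamma\in\Phi$. Choose a maximal family of disjoint pairs $\{i,j\}$ with $\langle\gamma,e_i-e_j\rangle\ne0$. The corresponding normals $e_i-e_j$ are pairwise orthogonal, so there are fewer than $r_0$ pairs. Hence $\langle\gamma,e_i\rangle$ takes one value $\kappa$ for all but fewer than $2r_0$ indices. Define the **coordinates** of $\gamma$ by
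$$x_i(\gamma)=\frac{\langle\gamma,e_i\rangle-\kappa}{a_i}.$$
The **support** of $\gamma$ is the set of $i$ with $x_i(\gamma)\ne0$.

The same definition applies to any vector whose inner products with the $e_i$ agree for more than half of the indices. Coordinates are linear as long as the supports involved cover fewer than $k/2$ indices, as they always do below. The vector $e_i-e_j$ has coordinates $1$ and $-1$ in positions $i$ and $j$, and
$$\langle\gamma,e_i-e_j\rangle=a_ix_i(\gamma)-a_jx_j(\gamma). \tag{4}$$

**Lemma 5.3.** *The support of a normal has at most two elements.*

*Proof.* Suppose that the support of $\gamma$ contains $1,2,3$. Then $\gamma\notin\operatorname{span}F$. For $i<j<l$ outside the support, apply Lemma 5.1 to $e_1-e_i$, $e_2-e_j$ and $e_3-e_l$. Different triples give different normals. This yields at least $\binom{k-2r_0}3>ck^2$ normals in the $k$-dimensional span of $F$ and $\gamma$, contrary to Corollary 4.3. ∎

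Write $\Phi=\Phi_0\cup\Phi_1\cup\Phi_2$ according to the size of the support. Note that $F\subseteq\Phi_2$.

### 5.2. The two cases

**Lemma 5.4.** *If $\Phi_2=F$, then $\Phi$ is the set of differences of an orthocentric system.*

*Proof.* Scale $\gamma\in\Phi_1$ so that its nonzero coordinate $x_i$ is 1, and write $\gamma=e_i-u$. For $j\ne i$, a third normal $\gamma+t(e_j-e_i)$ lies outside $\operatorname{span}F$, hence outside $\Phi_2$. This forces $t=1$. So there is a finite set $\mathcal U\subset V$ with
$$\Phi_1=\{e_j-u:\ 1\le j\le k,\ u\in\mathcal U\}.$$

Let $u\ne u'$ in $\mathcal U$ and $i\ne j$. A third normal of $e_i-u$ and $e_j-u'$ would lie in $\Phi_2=F$. Comparing coordinates would give $(e_i-u)-(e_j-u')=e_i-e_j$, which is false. Hence
$$\langle e_i-u,\ e_j-u'\rangle=0. \tag{5}$$
Put $b_u=\langle e_1-u,e_2-u\rangle$. By (4) and (5),
$$\langle e_1-u,e_1-u'\rangle=a_1\ne0,\qquad|u-u'|^2=b_u+b_{u'}.$$

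A third normal of $e_1-u$ and $e_1-u'$ is either $u-u'$, or $e_1-u''$ with $u''=tu+(1-t)u'\in\mathcal U$ and $t\ne0,1$. In the second case, (5) applied to $u'',u$ and to $u'',u'$ gives $b_u=b_{u'}=0$, so that $u=u'$. Therefore $u-u'\in\Phi$.

Thus all differences of $\mathcal P=\{e_1,\dots,e_k\}\cup\mathcal U$ are normals. The system $\mathcal P$ is orthocentric by (4), (5) and the identity $u-u'=(e_j-u')-(e_j-u)$.

Let $\gamma\in\Phi_0$. If $\gamma$ is not orthogonal to some $e_i-u$, then a third normal has the form $e_i-u'$, and $\gamma$ is a multiple of $u-u'$. Otherwise $\gamma$ is orthogonal to all differences of $\mathcal P$. Since $\Phi$ is irreducible, the latter does not occur. ∎

**Lemma 5.5.** *If $\Phi_2\ne F$, then $\Phi$ is linearly isomorphic to the set of normals of some $\mathcal D_{d,s}$.*

*Proof.* Let $\gamma\in\Phi_2\setminus F$ have support $\{1,2\}$ and coordinates $x_1,x_2$. For $j>2$, a third normal $\gamma+t(e_j-e_1)$ must have $t=x_1$, by Lemma 5.3. So either coordinate can be moved to any unused position. Repeating this, we see that
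$$\gamma_{ij}=\gamma+x_1(e_i-e_1)+x_2(e_j-e_2)$$
is a normal for all $i\ne j$. By Lemma 5.3 and (R),
$$\gamma_{12}\perp\gamma_{34}. \tag{6}$$

Since $\gamma_{31}=\gamma_{34}+x_2(e_1-e_4)$, we get $\langle\gamma_{12},\gamma_{31}\rangle=a_1x_1x_2\ne0$. In a third normal of this pair the first coordinate must cancel. That normal is therefore $x_2\gamma_{12}-x_1\gamma_{31}$, with nonzero coordinates $x_2^2$ and $-x_1^2$. If $|x_1|\ne|x_2|$, iterating this construction would give infinitely many normals. So we may scale to $(x_1,x_2)=(1,\pm1)$.

Suppose that $x_2=-1$. Then $w=\gamma-(e_1-e_2)$ is nonzero and orthogonal to $F$, and $\langle\gamma_{12},\gamma_{34}\rangle=|w|^2$. This contradicts (6). Hence $x_1=x_2=1$.

Put $f_i=e_i+\frac12(\gamma-e_1-e_2)$. Then $f_i+f_j=\gamma_{ij}$ and $f_i-f_j=e_i-e_j$ are normals. The only nonzero coordinate of $f_i$ is $x_i=1$. By (4), all $\langle f_i,f_j\rangle$ with $i\ne j$ are equal, and by (6) they vanish. In particular $|f_i|^2=a_i$.

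For any normal $\beta$, the number $\langle\beta,f_i\rangle$ is constant outside the support of $\beta$. The constant is 0, by Lemma 5.1 applied to the normals $f_i+f_j$ for disjoint pairs $\{i,j\}$. So
$$\beta=\sum_ix_i(\beta)f_i+w,\qquad w\perp f_1,\dots,f_k.$$
If $\beta\in\Phi_2\setminus F$, the argument above shows that $\beta=f_i+f_j+w$ up to scaling, and (6) gives $w=0$. Hence $\Phi_2=\{f_i\pm f_j\}$.

Let $W$ be the set of nonzero vectors $w\perp f_1,\dots,f_k$ such that $f_i+w\in\Phi$ for some $i$. A third normal of $f_i+w$ and $f_i\mp f_j$ is not in $\Phi_2$, so it is $\pm f_j+w$. Thus $f_j\pm w\in\Phi$ for all $j$, and $W=-W$.

Let $w,w'\in W$ with $w'\ne\pm w$. A third normal of $f_1+w$ and $f_2+w'$ would be $f_1\pm f_2$, which is impossible. So $w\perp w'$.

The normals $f_1+w$ and $f_1+w'$ are not orthogonal. A third normal is either $w-w'$, or $f_1+w''$ with $w''=tw+(1-t)w'$ and $t\ne0,1$. Such a $w''$ would be an element of $W$ that is neither equal to $\pm w$ nor orthogonal to $w$. Therefore $w-w'\in\Phi$.

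Let $B$ consist of $f_1,\dots,f_k$ and one vector from each pair $\pm w$ in $W$. Then $B$ is an orthogonal set, and $f\pm f'\in\Phi$ for all distinct $f,f'\in B$. Every normal in $\Phi_1\cup\Phi_2$ has this form or belongs to $B$.

Finally, let $\beta\in\Phi_0$. If $\beta$ is not orthogonal to some $w\in W$, then a third normal of $f_1+w$ and $\beta$ is $f_1+w'$ with $w'\in W\cup\{0\}$. So $\beta$ is a multiple of $w-w'$, and again it has the form $f\pm f'$ or belongs to $B$. Otherwise $\beta\perp B$, and irreducibility excludes this. Hence $B$ is a basis, and in this basis $\Phi$ is the set of normals of some $\mathcal D_{d,s}$. ∎

*Proof of Theorem 1.3.* Put $N=4N_0^{d_0}$. For $d=3$, apply Theorem 3.3. For $4\le d<d_0$, Proposition 4.2 shows that there are at most $N$ hyperplanes. For $d\ge d_0$, apply Lemmas 5.4 and 5.5. By Lemma 2.3, the orthocentric system in Lemma 5.4 has $d+1$ or $d+2$ points. The first case gives $A_d$, and the second an orthocentric arrangement. ∎

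## 6. Inscribing the three families

Classical arrangements have strongly inscribable realizations by [MS, Proposition 1.3]. We now treat the other two families.

### 6.1. Orthocentric arrangements

**Proposition 6.1.** *Let $\mathcal P$ be an orthocentric system of $d+2$ points that affinely spans $\mathbb R^d$, where $d\ge3$. Its arrangement is strongly virtually inscribable and is not simplicial.*

*Proof.* Let $c_p=1/a_p$ be the dependency from Lemma 2.3. No proper nonempty subset of the $c_p$ has sum zero. Hence a set of edges of the complete graph on $\mathcal P$ is linearly dependent only if it contains a cycle or connects all of $\mathcal P$. The latter requires at least four edges. So the lines of $\Phi$ are the triangles and the pairs of disjoint edges.

Disjoint edges are orthogonal. For a triangle, take $(z_1,z_2,z_3)=(p-q,\,p-r,\,q-r)$. With $\lambda_{pq}=c_pc_q$, all three terms in (1) equal $c_pc_qc_r$. This proves the first claim. These are the weights found for type $A$ in [MS, Section 6.3], now with one negative parameter.

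For the second claim, order $\mathcal P$ as $p_0,\dots,p_{d+1}$ with $c_{p_2}<0$. In the coordinates $g_i=\langle x,p_i-p_{i-1}\rangle$, the region $\langle x,p_0\rangle\le\dots\le\langle x,p_{d+1}\rangle$ is
$$\Big\{g\in\mathbb R_{\ge0}^{d+1}:\ \sum_iC_ig_i=0\Big\},\qquad C_i=\sum_{j\ge i}c_{p_j}.$$
Two of the $C_i$ are negative and the other $d-1\ge2$ are positive. So this $d$-dimensional cone has $d+1$ facets. ∎

### 6.2. Regular arrangements

**Proposition 6.2.** *Every regular arrangement is linearly isomorphic to an inscribable one.*

*Proof.* It suffices to choose a point $v_R$ in the interior of each region $R$ so that the points of adjacent regions are mirror images in their common wall. The function that equals $\langle v_R,\cdot\rangle$ on $R$ is then continuous and strictly convex across every wall. So it is the support function of a polytope with the given normal fan. The vertices $v_R$ of this polytope all have the same length.

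Let $p_0,\dots,p_{m-1}\in\mathbb R^2$ be the vertices of the standard regular $m$-gon, and let $G$ be its symmetry group, acting on $\mathbb R^2\times\mathbb R$. For $\varepsilon>0$, realize $X_{2m}$ by the mirrors of $G$ and the planes with normals $n_j=(-\varepsilon p_j,1)$.

On the wedge $C=\{(u,z):0<\arg u<\pi/m\}$, the values $\langle u,p_j\rangle$ are distinct and appear in a fixed order. Relabel so that they decrease with $j$. The planes $n_j^\perp$ cut $C$ into regions $T_0,\dots,T_m$ from top to bottom, and $n_i^\perp$ separates $T_i$ from $T_{i+1}$.

Let $u$ be the unit vector with argument $\pi/2m$, and put
$$h_i=\langle u,p_i\rangle=\cos\frac{(2i+1)\pi}{2m},\qquad y_i=\frac{\cos(i\pi/m)}{\cos(\pi/2m)}.$$
Then $y_i+y_{i+1}=2h_i$ and $y_0>h_0>y_1>\dots>h_{m-1}>y_m$. Both properties persist if we add $(-1)^i\eta$ to $y_i$ for small $\eta$. For even $m$, we do this so that $y_{m/2}>0$.

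Put $v_0=(u,\varepsilon y_0)$, and let $v_{i+1}$ be the reflection of $v_i$ in $n_i^\perp$. By induction,
$$v_i=\big(u+O(\varepsilon^2),\ \varepsilon y_i+O(\varepsilon^3)\big).$$
For small $\varepsilon$, therefore, $v_i$ lies in the interior of $T_i$. Assigning $gv_i$ to the region $gT_i$, for $g\in G$, gives the required points.

For $X_{2m}\cup\{o\}$ with $m$ even, enlarge $G$ by the reflection in the plane $z=0$. The upper half of $C$ consists of $T_0,\dots,T_{m/2-1}$ and the upper part of $T_{m/2}$. These regions contain $v_0,\dots,v_{m/2}$ in their interiors, and the same construction applies. ∎

The next statement extends [MS, Proposition 6.2] to virtual zonotopes when $m$ is large.

**Proposition 6.3.** *No regular arrangement with more than $N_0$ planes is strongly virtually inscribable.*

*Proof.* Such an arrangement would be rectangular, so we may use the coordinates of Theorem 3.3 and the formulas (3). Here $m\ge25$.

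If $2(i-j)\not\equiv0\pmod m$, then $\{P_i,P_j,D_{i+j}\}$ is a line with exactly three points. Put $\sigma=|\sin(\pi(i-j)/m)|$. Taking absolute values in (1) gives
$$|\lambda_{P_i}|=|\lambda_{P_j}|,\qquad|\lambda_{D_{i+j}}|\,\sigma=|\lambda_{P_i}|\cdot|1+t-2\sigma^2|.$$
By the first equation, $|\lambda_{P_i}|$ does not depend on $i$. For $i+j=0$, the second equation then has at most four solutions $\sigma$. But it holds for $\sigma=\sin(2\pi i/m)$ with $i=1,\dots,5$, and these five values are distinct. ∎

*Proof of Theorems 1.2 and 1.4.* Each of the four properties implies rectangularity, so Theorem 1.3 applies. Orthocentric arrangements are not simplicial, and hence not inscribable by [MS, Theorem 1.4]. Regular arrangements of this size are excluded from parts (1) and (3) by Proposition 6.3. The required realizations exist by [MS, Proposition 1.3] and Propositions 6.1 and 6.2.

Theorem 1.2 follows from part (1), since there are only finitely many combinatorial types with at most $N$ hyperplanes. ∎

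## 7. General quadrics and the remaining cases

### 7.1. General quadrics

Theorem 3.3 and the proof of Proposition 6.3 hold for every nondegenerate form. So an irreducible rank-3 arrangement with more than $N_0$ planes that is virtually inscribable into a nondegenerate quadric is regular, and in particular simplicial. None of these arrangements is strongly virtually inscribable into such a quadric. This answers the question about simpliciality in [MS, Section 7.1] for large arrangements of rank 3. Sections 4 and 5 use positive definiteness, and we leave the indefinite case in higher rank open.

### 7.2. The remaining cases

We have not computed $N$. It depends on the threshold in Theorem 3.2, for which the proof in [GT] gives only a doubly exponential bound.

By Cuntz's enumeration [Cu] and [MS, Theorem 1.5], a counterexample to Conjecture 1.1 in rank 3 has at least 28 planes. By Proposition 3.1, it has at most $3n-3$ double lines. This bound alone does not exclude new sporadic examples: Silva's simplicial arrangement [Si] has $n=51$ and $t_2=120$.

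Silva's arrangement nevertheless has no rectangular linear image. The inner products that make it rectangular form a convex set that is invariant under the icosahedral group. By averaging, this set contains the standard inner product if it is nonempty. Let $\varphi$ be the golden ratio and $s=\sqrt\varphi$. By [Si, Table 1], the planes with normals
$$(1,\ 1+s,\ 1+s/\varphi)\quad\text{and}\quad(1,\ s-1,\ s/\varphi-1)$$
are the only two that contain $(1,-s^3,s^3)$. The inner product of these normals is $\sqrt5-1\ne0$.

A proof of the full conjecture has to deal with the remaining bounded range. It would be very useful to have a version of Theorem 3.3 with a small explicit constant.

## References

[BPV] M. de Borbon, D. Panov, A. P. Veselov, *Euclidean ∨-systems and real PK arrangements*, arXiv:2607.04859.

[CGSS] P. J. Cameron, J. M. Goethals, J. J. Seidel, E. E. Shult, *Line graphs, root systems, and elliptic geometry*, J. Algebra 43 (1976), 305–327.

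[Cu] M. Cuntz, *Simplicial arrangements with up to 27 lines*, Discrete Comput. Geom. 48 (2012), 682–701.

[EHM] A. L. Edmonds, M. Hajja, H. Martini, *Orthocentric simplices and their centers*, arXiv:math/0508080.

[GKW] J. Geelen, J. P. S. Kung, G. Whittle, *Growth rates of minor-closed classes of matroids*, J. Combin. Theory Ser. B 99 (2009), 420–427.

[GT] B. Green, T. Tao, *On sets defining few ordinary lines*, Discrete Comput. Geom. 50 (2013), 409–468.

[Me] E. Melchior, *Über Vielseite der projektiven Ebene*, Deutsche Math. 5 (1941), 461–475.

[MS] S. Manecke, R. Sanyal, *Inscribable Fans II: Inscribed zonotopes, simplicial arrangements, and reflection groups*, arXiv:2203.11062.

[PT] D. Panov, G. Tahar, *Simplicial arrangements with few double points*, arXiv:2409.01892.

[Si] T. S. R. Silva, *A sporadic simplicial arrangement of 51 lines*, arXiv:2610.28874.

[Wi] M. Winter, *Classification of vertex-transitive zonotopes*, arXiv:1912.10469.
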